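\documentclass[11pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{firstthm}{Proposition}
\newtheorem{thm}[firstthm]{Theorem}
\newtheorem{prop}[firstthm]{Proposition}
\newtheorem{lemma}[firstthm]{Lemma}
\newtheorem{cor}[firstthm]{Corollary}
\newtheorem{conj}[firstthm]{Conjecture}
\newtheorem{claim}[firstthm]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Perfect clique packings under an exact degree sequence condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $r\ge 2$ and all sufficiently large $k$, a graph on
$rk$ vertices has a perfect $K_r$-packing if its degrees
$d_1\le\dots\le d_{rk}$ satisfy $d_i\ge (r-2)k+i$ for all $i<k$ and
$d_{k+1}\ge (r-1)k$. None of these inequalities can be weakened. This settles
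a conjecture of Balogh, Kostochka and Treglown for large graphs. For $r\ge4$
the conjecture was known only with a linear error term.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{perfect $K_r$-packing} in a graph $G$ is a partition of its vertex set
into cliques of order~$r$. By the theorem of Hajnal and
Szemer\'edi~\cite{HSz}, a graph on $rk$ vertices has such a packing if all its
degrees are at least $(r-1)k$. This bound cannot be lowered for all vertices at
once, but one may hope to lower it for many of them. Kierstead and
Kostochka~\cite{KK} did so by means of a condition on degree sums. Balogh,
Kostochka and Treglown proposed a condition in the spirit of P\'osa's theorem
on Hamilton cycles.

\begin{conj}[\cite{BKT}]\label{conj}
Let $r\ge2$ and let $G$ be a graph on $rk$ vertices whose degrees
$d_1\le\dots\le d_{rk}$ satisfy
\begin{equation}\label{eq:BKT}
d_i\ge (r-2)k+i\ \text{ for all } i<k\qquad\text{and}\qquad d_{k+1}\ge (r-1)k.
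\end{equation}
Then $G$ has a perfect $K_r$-packing.
\end{conj}

They verified this when no vertex of degree below $(r-1)k$ lies in a
$K_{r+1}$. Treglown proved an asymptotic version.

\begin{thm}[\cite{Tr}]\label{thm:Tr}
For all $r\ge2$ and $\gamma>0$ and all sufficiently large $k$, every graph on
$rk$ vertices with $d_i\ge (r-2)k+i+\gamma k$ for all $i<k$ has a perfect
$K_r$-packing.
\end{thm}

Asymptotic results for packings of other graphs can be found
in~\cite{HLT,HT,Tr}. The exact statement has been known for two values
of~$r$. The case $r=2$ follows from Chv\'atal's theorem on Hamilton cycles, and
the case $r=3$ was proved very recently by Li and Zhang.

\begin{thm}[\cite{Ch,LZ}]\label{thm:base}
Conjecture~\ref{conj} holds for $r\in\{2,3\}$ and all $k$.
\end{thm}

Our main result is that the conjecture holds for every $r$ once the graph is
large.

\begin{thm}\label{thm:main}
For every $r\ge2$ there is a $k_0$ such that for all $k\ge k_0$ every graph on
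$rk$ vertices which satisfies~\eqref{eq:BKT} has a perfect $K_r$-packing.
\end{thm}

Proposition~\ref{prop:example} shows that each inequality in~\eqref{eq:BKT} is
needed. Our strategy comes from the work of Cooley, K\"uhn and
Osthus~\cite{CKO}, who removed the error term from the minimum degree threshold
for packings of $K_r$ minus an edge. They tidy up the large almost independent
sets, pack the remaining vertices with a smaller graph, and extend this packing
by Hall's theorem. Section~\ref{sec:overview} explains how we adapt this idea.

Theorem~\ref{thm:main} extends to digraphs. The \emph{dominant degree} of a
vertex is the larger of its indegree and its outdegree. Treglown~\cite{Tr}
proved the next statement with a linear error term and asked whether a constant
would do. The case $r=3$ is in~\cite{LZ}.

\begin{cor}
If $k\ge k_0(r)$ and the dominant degrees of a digraph on $rk$ vertices
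satisfy~\eqref{eq:BKT}, then its vertices can be covered by $k$ disjoint
transitive tournaments of order~$r$.
\end{cor}

Indeed, Chang, DeBiasio, Kierstead, Wei and Yan~\cite{CDKWY} show that every
digraph has a feedback arc set $F$ in whose underlying graph each vertex $v$
has degree at most $\min\{d^+(v),d^-(v)\}$. Take such an $F$ in the
complementary digraph, and apply Theorem~\ref{thm:main} to the complement of
the underlying graph of~$F$.

Our proof uses compactness and gives no explicit value of $k_0$. It leaves
Conjecture~\ref{conj} open when $r\ge4$ and $k$ is small.

\section{Notation and preliminaries}\label{sec:prelim}

We omit floors and ceilings where they play no role. We write $N[v]$ and $N[I]$
for closed neighbourhoods, $d(v,X)$ for the number of neighbours of $v$ in $X$,
and $f(X)$ for $\sum_{v\in X}f(v)$. First we recall the extremal examples.

\begin{prop}[\cite{BKT}]\label{prop:example}
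Conjecture~\ref{conj} becomes false if any one of the bounds
in~\eqref{eq:BKT} is lowered by one.
\end{prop}
\begin{proof}
For the last bound take the complete $r$-partite graph with classes of sizes
$k+1,k-1,k,\dots,k$. For $i<k$ take a clique of order $2k-i$ and $i$ further
vertices, each joined to the same $i-1$ vertices of the clique. This graph has
no perfect matching. So its join with $r-2$ independent sets of size $k$ has no
perfect $K_r$-packing. In this join $i$ vertices have degree $(r-2)k+i-1$ and
the others have degree at least $(r-1)k$.
\end{proof}

From now on we work in the complement. A \emph{tile} is an independent set of
size $r$, and a \emph{tiling} is a family of disjoint tiles. A graph is
\emph{$k$-admissible} if its vertices have an ordering $v_1,v_2,\dots$ with
\[
d(v_i)\le 2k-1-i\ \ (i<k),\qquad d(v_k)\le k,\qquad d(v_i)\le k-1\ \ (i>k).
\]
For $k\ge2$, condition~\eqref{eq:BKT} says precisely that the complement is
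$k$-admissible. Admissibility is preserved if we delete vertices and change
edges without increasing any degree. We call $i$ the \emph{index} of $v_i$, and
the words `earlier', `later', `first' and `last' refer to the ordering. Let $S$
be the set of the first $k$ vertices. The other vertices are \emph{low}. Put
\[
\omega(x,X):=d(x,X)+|\{y\in X: y\text{ is earlier than }x\}|.
\]
Thus $\omega(x,V)\le 2k-2$ if $x$ has index less than $k$, where $V$ is the
vertex set. Exchange arguments related to the next proposition appear
in~\cite{Tr,LZ}.

\begin{prop}\label{prop:exchange}
Consider a tiling of a $k$-admissible graph on $rk$ vertices, and let $U$ be
the set of uncovered vertices, where $|U|=rt$.
\begin{itemize}
\item[(i)] If $x\in U$ has index less than $k$ and $\omega(x,U)\ge 2t-1$, then
some tile $Y$ of the tiling has $\omega(x,Y)\le1$.
\item[(ii)] If distinct $x,x'\in U$ have index at least $k$ and at least $t$
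neighbours in $U$ each, then some tile $Y$ of the tiling has
$d(x,Y)+d(x',Y)\le1$. Any $w\in Y$ can then be replaced by one of $x,x'$ so
that the other is not adjacent to~$w$.
\item[(iii)] Every vertex set can be partitioned into non-adjacent \emph{pairs}
and pairwise adjacent \emph{singles} so that $\omega(v,e)\ge2$ for every single
$v$ and every pair~$e$.
\end{itemize}
\end{prop}
\begin{proof}
Parts (i) and (ii) follow by averaging over the $k-t$ tiles. For (iii) take a
maximum matching of non-edges whose vertex set is lexicographically first. If
$yy'$ is a pair and a single $v$ is not adjacent to $y$, then $y'$ is earlier
than $v$, as otherwise $v$ could replace~$y'$. The same holds with $y$ and $y'$
interchanged.
\end{proof}

Suppose that Theorem~\ref{thm:main} is false, and take the smallest $r$ for
which it fails. By Theorem~\ref{thm:base} we have $r\ge4$. Take counterexamples
with $k\to\infty$ and let $H$ be an ultraproduct of their complements (see
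e.g.~\cite{ES}). So $k$ is now an infinite hyperinteger, and $H$ is a
$k$-admissible graph on a set $V$ of $rk$ vertices with no perfect tiling. We
keep $H$ for the rest of the paper.

Apart from some Loeb measurable sets in the proof of Lemma~\ref{lem:dual}, all
sets and functions are internal, so the usual finite arguments apply to them.
\emph{Constants} are standard positive reals, $O(\cdot)$ and $\Omega(\cdot)$
hide constants, and $o(k)$ denotes a quantity whose ratio to $k$ is
infinitesimal. By \emph{compactness} we mean countable saturation: countably
many internal conditions can be met simultaneously if any finitely many of them
can. For instance, if each element of a set satisfies an estimate with some
constant, then one constant serves for all elements.

The \emph{measure} $\mu(X)$ is the standard part of $|X|/k$, and $X$ is
\emph{null} if $\mu(X)=0$. The \emph{position} $\pos(v_i)$ is the standard part
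of $\min\{i/k,1\}$. Every vertex satisfies
\begin{equation}\label{eq:deg}
\mu(N[v])\le 2-\pos(v).
\end{equation}

A \emph{block} is a set of measure $1$ which contains only $o(k^2)$ non-edges.
Blocks are compared up to null sets. After deleting a null set we may, and
always will, assume that every vertex $v$ of a block $Q$ has $o(k)$
non-neighbours in~$Q$. Then
\begin{equation}\label{eq:outer}
\mu(N(v)\setminus Q)\le 1-\pos(v).
\end{equation}
If $Q\ne S$, then the low vertices of $Q$ form a set of positive measure, and
each of them has $o(k)$ neighbours outside~$Q$.

\begin{prop}\label{prop:blocks}
The following hold up to null sets.
\begin{itemize}
\item[(i)] At most one pair of distinct blocks intersects. The intersection of
such a pair consists of the first $pk$ vertices for some $0<p<1$.
\item[(ii)] Let $1\le j\le r$. If $\mu(X)\ge j$ and $X$ contains only
$o(k^{j+1})$ independent sets of size $j+1$, then $X$ is a union of $j$
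disjoint blocks.
\end{itemize}
\end{prop}
\begin{proof}
(i) If $\mu(Q\cap Q')=p\in(0,1)$, then the neighbourhood of each vertex of
$Q\cap Q'$ has measure at least $2-p$. By~\eqref{eq:deg} these vertices have
position at most $p$, which gives the second assertion. If two pairs
intersected, then three blocks $Q,Q',Q''$ would intersect pairwise in initial
segments. Let $Q\cap Q'$ be the shortest of these, with measure~$p$. Then
$\mu(Q\cup Q'\cup Q'')>2-p$, and the last vertex of $Q\cap Q'\cap Q''$
violates~\eqref{eq:deg}.

(ii) For $j=1$ we only need $\mu(X)\le1$. Otherwise some low vertex of $X$
would have degree greater than~$k$. Let $j\ge2$. By averaging there is a low
$y\in X$ such that $X\setminus N[y]$ contains only $o(k^j)$ independent
$j$-sets. So by induction $X$ contains a block~$Q$. If $X\setminus Q$ contained
$\Omega(k^j)$ independent $j$-sets, then by~\eqref{eq:outer} each of the last
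$\eps k$ vertices of $Q$ would extend half of them, for a small
constant~$\eps$. So we can apply induction to $X\setminus Q$.
\end{proof}

A block $Q\ne S$ is \emph{loose} if for every constant $\eps$ it contains
$\Omega(k)$ disjoint non-edges, each having an end with at most $\eps k$
neighbours outside~$Q$. Otherwise it is \emph{firm}. If $Q$ is firm and $\eps$
is small, then after deleting a null set from $Q$, every vertex of $Q$ with at
most $\eps k$ neighbours outside $Q$ is adjacent to all other vertices of~$Q$.
A block is \emph{remote} if it meets the first $\eps k$ vertices in a null set
for some constant $\eps$, and \emph{isolated} if only $o(k^2)$ edges leave it.

\section{Overview of the proof}\label{sec:overview}

Blocks correspond to the large almost independent sets of~\cite{CKO}. There the
atypical vertices are removed together with a few copies of the graph to be
packed. We cannot always afford this, since the remaining graph may need the
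exact degree condition. Instead we delete exactly $k$ vertices, taken
essentially from two blocks, and record the needs of the atypical vertices by
adding edges. The new graph is still $k$-admissible. By the minimality of $r$
it can be partitioned into independent sets of size $r-1$, and Hall's theorem
extends these to tiles. In Section~\ref{sec:tidy} this will give the following
lemma.

\begin{lemma}\label{lem:merge}
$H$ has no disjoint blocks $Q_1,Q_2$ for which one of the following holds:
\begin{itemize}
\item[(a)] both are loose;
\item[(b)] both are firm;
\item[(c)] $Q_1$ is loose and remote, and $Q_2$ is firm;
\item[(d)] $Q_1=S$ is isolated, and $Q_2$ is firm.
\end{itemize}
\end{lemma}

\begin{cor}\label{cor:blocks}
$H$ has no two disjoint remote blocks and no three pairwise disjoint blocks.
Its blocks can be listed as $Q_1,\dots,Q_q$ with $0\le q\le3$ and $Q_i\neq S$
for $i\ge2$. If $q=3$, we can arrange that $Q_1$ meets $Q_3$, that $Q_3$ is
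loose and that $Q_2$ is firm.
\end{cor}
\begin{proof}
Two disjoint remote blocks would satisfy (a), (b) or (c). Among three disjoint
blocks, either one is $S$ and the others are remote, or two satisfy (a) or~(b).
So $q\le3$ by Proposition~\ref{prop:blocks}(i). If $q=3$, label the
intersecting pair $Q_1,Q_3$ with $Q_3\ne S$. Then $Q_2$ is remote, and (a)--(c)
show that $Q_2$ is firm and $Q_3$ is loose.
\end{proof}

With so few blocks there is room for absorption. In Section~\ref{sec:almost} we
show that we can set aside a small random-like set and still tile the rest up
to a much smaller remainder. In Section~\ref{sec:absorb} we choose this set. It
can deal with the remainder unless too many uncovered vertices behave like
members of one block, or certain vertices of very large degree are uncovered.
In Section~\ref{sec:end} we remove these two obstacles with
Proposition~\ref{prop:exchange}.

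\section{Tidying up two blocks}\label{sec:tidy}

In this section we prove Lemma~\ref{lem:merge}. We suppose that $Q_1,Q_2$ exist
and construct a perfect tiling. Throughout, $\{i,j\}=\{1,2\}$.

We choose sets $C_i\subseteq Q_i$ with $0<\mu(C_i)<1/2$ whose vertices have
$o(k)$ neighbours outside~$Q_i$. In Cases (a) and (b) we then fix constants
$\delta\ll\eps\ll\mu(C_1),\mu(C_2),1/r$. In Cases (c) and (d) we first choose
$C_1$, then a sufficiently small $\delta$, then $C_2$ with $\mu(C_2)=\delta/2$,
and then $\eps\ll\delta$. Put
\[
Q_i^+:=\{v\in V: d(v,C_i)\ge |C_i|/10r\},\qquad
e_i(v):=d(v,V\setminus Q_i^+).
\]
Then $Q_i\subseteq Q_i^+$, and $Q_i^+\setminus Q_i$ is null. Keeping $C_i$ and
$Q_i^+$ fixed, we delete null sets from the blocks to achieve the following.
\begin{itemize}
\item $Q_i\cap Q_j^+=\emptyset$.
\item If $Q_i$ is firm, each $u\in Q_i$ with $e_i(u)\le\eps k$ is adjacent to
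the rest of~$Q_i$.
\item In (c), all vertices of $Q_1$ have position at least a constant
$\eps_0\gg\delta$.
\item In (d), $e_1(u)=o(k)$ for all $u\in Q_1$.
\end{itemize}
Let $E_i:=Q_i^+\setminus Q_i$.

\step{Step 1. Pools and keys.}
We define disjoint sets $T_i,K_i\subseteq Q_i^+$, and call $T_i$ the
\emph{pool}. Each $y\in K_i$ receives a \emph{key}, which is a non-neighbour of
$y$ in~$T_i$. In (c) a few vertices receive instead a \emph{double key}, which
is a non-adjacent pair in~$T_1$. All keys will be disjoint, and we will have
\[
\sigma_i:=k-|Q_i^+\setminus K_i|\ge0 .
\]

We postpone the case $i=1$ of~(d). Start with
$T_i:=\{u\in Q_i:e_i(u)\le\eps k\}$, except that $T_1:=Q_1$ in~(c). Take a
minimum vertex cover of the non-edges between $E_i$ and $T_i$. This cover is
null. Delete its vertices from $T_i$, and put its vertices in $E_i$ into~$K_i$.
K\"onig's theorem provides keys for the latter. Every vertex of
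$E_i\setminus K_i$ is now adjacent to all of~$T_i$.

If $Q_i$ is firm, we stop. In this case each vertex of $T_i$ is adjacent to the
rest of $Q_i^+\setminus K_i$. As $T_i$ contains a low vertex, $\sigma_i\ge0$.

If $Q_i$ is loose, we take $\delta k$ further disjoint non-edges $yu$ in $Q_i$
with $u\in T_i$, avoiding the null set used so far. We move each $y$ to $K_i$
and let $u$ be its key. Then $\sigma_i\ge\delta k-o(k)$.

In (c) we make two more changes. Each vertex of $Q_1$ in the cover joins $K_1$
and receives a double key, one of whose ends $u$ has $e_1(u)\le\eps_0k/4$. So
now $Q_1\subseteq T_1\cup K_1$. Then, for each $y\in K_1\cap E_1$ in turn, we
replace its key by its last non-neighbour in $T_1$ which lies in no other key.

Now consider $i=1$ in~(d), and put $\eta:=1/50r$. Call a non-adjacent ordered
pair $(y,u)$ in $Q_1^+$ \emph{suitable} if $e_1(u)\le2k/3$ and
$e_1(y)+e_1(u)\le(2-\eta)k$. Both conditions hold whenever $u\in Q_1$.

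Suppose that $a:=|Q_1^+|-k>0$. We claim that there are $a$ disjoint suitable
pairs. Add to $H[Q_1^+]$ all edges between vertices of index at most $k/2$, and
add a disjoint clique of order $k-a$. Since $a=o(k)$, the result is
$k$-admissible. So the case $r=2$ of Theorem~\ref{thm:base} gives $a$ disjoint
non-edges in $Q_1^+$, each with an end of index greater than $k/2$. If an end
of such a non-edge has at least $k/10$ non-neighbours in $Q_1$, replace the
other end by an unused one of these. Otherwise the two ends have
$e_1\le1.1k+o(k)$ and $e_1\le0.6k+o(k)$ respectively. This proves the claim.

Let $E'$ be the null set consisting of $E_1$ and the first entries of these
pairs (if any). Among the largest families of disjoint suitable pairs with
first entries in $E'$, take one whose set $K_1$ of first entries is
lexicographically first. The second entries are the keys, and $T_1$ consists of
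the keys and $Q_1\setminus K_1$. Then $\sigma_1\ge0$. Suppose that
$v\in E_1\setminus(K_1\cup T_1)$ has $m(v)$ non-neighbours in~$T_1$. By
maximality they are all keys. So $m(v)=o(k)$ and $e_1(v)\le k+o(k)$. Hence $v$
forms a suitable pair with each of them, and therefore
\begin{equation}\label{eq:m}
\text{at least $m(v)$ vertices of $K_1$ are earlier than $v$.}
\end{equation}
We put $m(v):=0$ for all other vertices, and in the other three cases.

\step{Step 2. The auxiliary graph.}
In every case $\mu(T_1\cup T_2)=1+\kappa$ for some constant $\kappa$. In (a)
and (b) this holds since, by~\eqref{eq:outer}, the initial pools contain all
vertices of $Q_1\cup Q_2$ of position at least $1-\eps/2$. In (c) and (d) it
holds since $\mu(T_1)\ge1-\delta$.

Let $B:=(E_1\cap E_2)\setminus(K_1\cup K_2\cup T_1\cup T_2)$. By
Proposition~\ref{prop:exchange}(iii), split $B$ into $b_1$ singles and $b_2$
pairs, and put $b:=b_1+b_2$. Choose $D_i\subseteq T_i$, containing the keys and
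$C_i\cap T_i$, so that
\[
|D_1|+|D_2|=k-b .
\]
In (c) we take $D_1:=T_1$ and in (d) we take $|T_1\setminus D_1|=\delta k$. Put
$X_i:=Q_i^+\setminus(K_i\cup D_1\cup D_2\cup B)$. Then
\begin{equation}\label{eq:X}
|X_i|\le k-\sigma_i-|D_i|-b=|D_j|-\sigma_i .
\end{equation}
Delete $D_1$, $D_2$ and the singles from $H$, and modify what remains as
follows.
\begin{itemize}
\item Join all of $X_1$ to all of $X_2$.
\item Join each $y\in K_i$ to the rest of $K_i$, and to every vertex outside
$Q_i^+$ which has a neighbour in the key of~$y$.
\item Identify the two vertices of each pair in $B$, and join the resulting
$b_2$ vertices to each other.
\end{itemize}
This gives a graph $H'$ on $(r-1)k$ vertices. We claim that it is
$k$-admissible.

The two vertices of a pair are adjacent to almost all of $T_1\cup T_2$ and have
degree at most $2k$. So the degree of the identified vertex is smaller than the
old degree of either of them by at least $\kappa k-o(k)$. Let $z$ be any other
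vertex of~$H'$. For each $i$ we compare the edges which $z$ gains on side $i$
with the $d(z,D_i)$ edges which it loses.
\begin{itemize}
\item If $z\notin Q_i^+$, it gains at most one edge for each key in which it
has a neighbour.
\item If $z\in X_i$, it gains at most $|X_j|\le|D_i|-\sigma_j$ edges. Except
for $i=1$ in (d), it has at most $\sigma_j$ non-neighbours in $D_i$: it has
$o(k)$ in (a), and none in the other cases.
\item If $z\in K_i$, it gains at most $|K_i|+e$ edges, where $e$ is the sum of
$e_i$ over its key. It loses at least $|C_i|/20r$ edges, which is enough except
for $i=1$ in (c) and~(d). Consider~(c). If $z\in Q_1$, then
$e\le(1-\eps_0/2)k$, while $d(z,D_1)\ge(1-2\delta)k$. If $z\in E_1$ has $\nu k$
non-neighbours in $D_1$, then by~\eqref{eq:outer} and the choice of its key,
$e\le\max\{0,1-\eps_0-\nu+\delta\}k+o(k)$. On the other hand
$d(z,D_1)\ge\max\{|C_1|/20r,(1-2\delta-\nu)k\}$, which is again enough.
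\end{itemize}
So in (a)--(c) no degree increases. In (d) no degree increases outside $Q_1^+$,
so at most $2\delta k$ vertices of $H'$ have degree at least~$k$. The vertices
of $Q_1\cup K_1$ have degree at most $(2-\eta/2)k$ in $H'$, and any other
degree $d(v)$ has increased by at most $m(v)$. List first the vertices of
degree greater than $(2-\eta/2)k$, in their old order, and then the other
vertices of degree at least~$k$. By~\eqref{eq:m} and since $\delta\ll\eta$,
this ordering shows that $H'$ is $k$-admissible.

\step{Step 3. Extending the classes.}
By the minimality of $r$ we can partition $H'$ into $k$ independent
\emph{classes} of size $r-1$. The $b_2$ classes which contain an identified
vertex already give tiles of~$H$.

Next we place the singles, in order. A single $v$ has degree greater than $k$,
so $\omega(v,V)\le2k-2$. It has $k-b-m(v)$ neighbours in $D_1\cup D_2$ and is
adjacent to the other $b_1-1$ singles. Each pair contributes at least $2$ to
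$\omega(v,V)$, and~\eqref{eq:m} contributes another $m(v)$. So the number of
earlier singles plus the number of remaining neighbours of $v$ is at most
\[
2k-2-(k-b)-(b_1-1)-2b_2=k-b_2-1 .
\]
Hence $v$ can be added to a class which has not yet been extended.

There remain $|D_1|+|D_2|$ classes, and none of them meets both $X_1$
and~$X_2$. By~\eqref{eq:X} we can assign exactly $|D_i|$ of them to side $i$ so
that these avoid~$X_i$. Such a class contains at most one vertex $y$ of
$Q_i^+$, and $y\in K_i$. If $y$ exists, we add its key to the class. If this is
a double key, we also move $y$ out of the class and into~$D_i$. Either way we
obtain a tile.

The remaining classes on side $i$ avoid $Q_i^+$, and there are as many of them
as unused vertices in~$D_i$. At least $0.9|C_i|$ of these vertices lie
in~$C_i$. We first add the others greedily, one to each class. A vertex $u$ has
a neighbour in at most $e_i(u)$ of the classes, so this is possible whenever
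$e_i(u)<0.9|C_i|$. In (d) we begin with the $o(k)$ unused keys, which have
$e_1\le2k/3$. In (c) we proceed in order of index. When we reach a vertex $u$
with $\pos(u)<1$, at least $(1-3\delta-\pos(u)+\eps_0)k>e_1(u)$ classes remain.

Finally, each remaining class has neighbours in at most a tenth of $C_i$, and
each remaining vertex of $C_i$ has neighbours in $o(k)$ of these classes. By
Hall's theorem we can complete a perfect tiling of $H$. This contradiction
proves Lemma~\ref{lem:merge}. \qed

\section{Almost perfect tilings}\label{sec:almost}

Let $Q_1,\dots,Q_q$ be as in Corollary~\ref{cor:blocks}. By deleting null sets
we assume that two blocks with null intersection are disjoint. Similarly, if
$Q_2$ is firm, we assume that each low vertex of $Q_2$ is adjacent to the rest
of~$Q_2$. Let $H^+$ be obtained from $H$ by making each $Q_i$ complete.

Apply the degree form of the regularity lemma (see~\cite{KS}) to the complement
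of $H^+$, with infinitesimal parameters $\eps'\ll d'$. By compactness we can
choose them so that there are at most $\log k$ clusters, each of them null. We
also require each cluster to lie inside or outside each~$Q_i$. Let $V^*$ be the
union of the clusters, so $V\setminus V^*$ is null. Define $H^*$ on $V^*$ by
making two vertices non-adjacent precisely when their clusters are joined in
the reduced graph. Then $H^*$ satisfies~\eqref{eq:deg}. Only $o(k^2)$ of its
edges are missing from $H$, so every block of $H^*$ is a block of~$H$.

For any constant $\gamma$, Theorem~\ref{thm:Tr} gives a perfect tiling of the
graph obtained by padding $H^*$ with isolated vertices to order $r(1+\gamma)k$.
So by compactness $H^*$ has a tiling $\T^*$ which misses only a null set.

\begin{lemma}\label{lem:dual}
Let $c:V^*\to[-1,1]$ satisfy $c(V^*)\le o(k)$ and $c(I)\ge0$ for every tile $I$
of~$H^*$. Then there are reals $\alpha_i\in[0,r^2]$ such that the standard part
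of $c$ equals $\sum_{i\le q}\alpha_i(1/r-1_{Q_i})$ almost everywhere.
\end{lemma}
\begin{proof}
We work in $H^*$ and read the values of functions as their standard parts. Call
a bounded function $f$ \emph{feasible} if $\int f\,d\mu\le0$ and $f(I)\ge0$ for
every tile~$I$. In this case $f(Y)=0$ for almost every $Y\in\T^*$. For such a
tile $Y$ and a vertex $y\notin Y$, replacing a vertex of $Y$ by $y$ shows that
\begin{equation}\label{eq:swap}
f(y)\ge f(z)\quad\text{whenever $z\in Y$ and $N(y)\cap Y\subseteq\{z\}$.}
\end{equation}
Call a vertex \emph{late} if it has position~$1$. The late vertices form a set
of measure at least $r-1$. By compactness, $c$ attains a minimum on the late
vertices of any internal set which contains some.

\step{Step 1. Raising $c$ on the late vertices.}
For $i=1,\dots,r-1$ let $x_i$ minimize $c$ among the late vertices outside
$N_1\cup\dots\cup N_{i-1}$, and put $N_i:=N[x_i]$. Let
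$a_m:=-\sum_{i\le m}c(x_i)/(r-m)$. Take the smallest $m\ge0$ such that $m=r-1$
or $c(x_{m+1})\ge a_m$. For $i\le m$ we have $c(x_i)<a_{i-1}<a_i$, so
$\alpha_i:=a_m-c(x_i)>0$. Moreover $\sum_{i\le m}\alpha_i=ra_m\le r^2$. Put
\[
f_\beta:=c+\sum_{i\le m}\beta_i(1_{N_i}-1/r),\qquad
f:=f_\alpha=c-a_m+\sum_{i\le m}\alpha_i1_{N_i}.
\]
Then $f(x_i)=0$ for $i\le m$, and $f\ge0$ on all late vertices. (If $m=r-1$,
use that any vertex outside the $N_i$ forms a tile with the $x_i$.)

To see that $f$ is feasible, choose $\beta\in\prod_i[0,\alpha_i]$ with
$\sum\beta_i$ maximal such that $f_\beta$ is feasible. Suppose that
$g:=\max_i(\alpha_i-\beta_i)>0$, attained at~$i$. Then $f_\beta(x_i)\le-g/r$,
since $m<r$. If a tile $I$ misses $N_i$, then summing over the tiles in
$I\cup\{x_i\}$ which contain $x_i$ gives $f_\beta(I)\ge g/r$. As
$\mu(N_i)\le1$, we can increase $\beta_i$ by $g/r$, a contradiction.

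\step{Step 2. $f$ vanishes almost everywhere.}
Suppose not. Since $\int f\,d\mu\le0$, there is an $h>0$ such that
$P:=\{f\le-h\}$ has measure $p>0$ and $\mu\{f\ge h\}\le p$. By compactness $P$
has a vertex $\pi$ of maximal position. As $\pi$ is not late,
$p\le\pos(\pi)<1$. By~\eqref{eq:swap}, in almost every tile of $\T^*$ the
vertex $\pi$ has at least two neighbours, or a unique neighbour which lies
in~$P$. Therefore
\[
2-p\le 2-\mu(N(\pi)\cap P)\le\mu(N(\pi))\le2-\pos(\pi)\le2-p .
\]
So, up to null sets, $P$ consists of the first $pk$ vertices and lies in
$N(\pi)$. Also $\pi$ has exactly two neighbours in almost every tile of $\T^*$
which misses~$P$.

Take a constant $\eps\ll h$ for which $\{f=\eps\}$ is null. Let $W$ be the
union of the tiles of $\T^*$ on which the internal function $f$ is at most
$\eps$, and write $\mu(W)=r\tau$. Almost every other tile meets
$P':=\{f\le-\eps/r\}$. The positions in $P'$ are bounded away from $1$, by
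compactness. So $\tau>0$. As $\mu(P'\setminus W)\ge1-\tau$, every internal
subset of $W$ of measure at least $\tau$ contains a late vertex.
By~\eqref{eq:swap}, each vertex of $W$ has a neighbour in almost every tile
outside~$W$. So $\mu(N[y]\cap W)\le\tau$ for every late $y\in W$.

Almost every tile in $W$ misses $P$, so $\mu(W\setminus N[\pi])=(r-2)\tau$.
Thus we can greedily choose independent late vertices
$y_1,\dots,y_{r-2}\in W\setminus N[\pi]$. Put
$X:=\{f<h-r\eps\}\setminus N[\pi]$. Then $\mu(X)\ge r-2-\zeta$, where
$\zeta\to0$ as $\eps\to0$. The sets $N[y_i]$ cover $X$, since an uncovered
vertex would form a tile of negative weight with $\pi$ and the~$y_i$. In
particular they cover $W\setminus N[\pi]$, so $\mu(N[y_i]\cap W)=\tau$. Hence
$y_i$ has exactly one neighbour in almost every tile outside $W$,
and~\eqref{eq:swap} gives $f\le\eps$ almost everywhere on~$N[y_i]$.

Let $X_i$ be the set of vertices of $X$ with $f\le\eps$ which lie in no
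$N[y_j]$ with $j\ne i$. These sets are disjoint, and $\mu(X_i)\ge1-\zeta$. Each
$X_i$ is a clique, since a non-edge in it would form a tile of negative weight
with $\pi$ and the $y_j$ for $j\ne i$. Letting $\eps\to0$ and using
compactness, we obtain $r-2\ge2$ disjoint blocks which avoid $N(\pi)$. They are
remote, contrary to Corollary~\ref{cor:blocks}.

\step{Step 3. Each $N_i$ with $i\le m$ is a block.}
This will complete the proof. Since $\int c\,d\mu=\int f\,d\mu=0$, we have
$\mu(N_i)=1$. Suppose that $N_i$ contains $\Omega(k^2)$ non-edges. Let $V'$ be
the set on which the internal function $|f|$ is at most $\alpha_i/2r$. Its
complement is null. Obtain $N$ from $N_i\cap V'$ by deleting the vertices of
index at most $\kappa k$, where the constant $\kappa$ is so small that $N$
still contains a non-edge.

Let $u$ be the last vertex of $N$ with a non-neighbour in $N$, and let $u'$ be
its last such non-neighbour. We claim that $\mu(N[u]\cup N[u'])\le3-\kappa$. If
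$u$ is late, this follows from~\eqref{eq:deg}. Otherwise the non-neighbours of
$u$ and $u'$ in $N$ have measure at most $\pos(u')-\kappa$ and $\pos(u)-\kappa$
respectively. So by~\eqref{eq:deg} the union has measure at most
$4-\mu(N)-2\kappa\le3-\kappa$.

We can therefore extend $\{u,u'\}$ greedily to a tile $I\subseteq V'$, using
low vertices at all steps but the last. Whenever $I$ misses some $N_j$ with
$j\le m$, add $x_j$ and delete another vertex. As $m<r$, we can do this while
keeping $u$, $u'$ and a vertex from each $N_\ell$ met so far. In the end $I$
meets all the $N_j$, and meets $N_i$ twice. So $c(I)\le f(I)-\alpha_i<0$, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:almost}
For every constant $\beta$ the following holds for all sufficiently small
constants~$\rho$. Suppose that $Z\subseteq V$ contains at most a
$\rho$-fraction of each cluster and that $\mu(Z\cap Q_i)\ge\mu(Z)/r$ for
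all~$i$. Then $H^+-Z$ has a tiling which misses at most $\beta\rho k$ vertices.
\end{lemma}
\begin{proof}
We may assume that $Z\subseteq V^*$. Take a maximum fractional $K_r$-packing of
the reduced graph in which each cluster $W$ has capacity $|W\setminus Z|$. By
linear programming duality, the unused capacity equals
$-r\,c(V^*\setminus Z)$ for some $c:V^*\to[-1/r,1-1/r]$ which is constant on
clusters and has $c(I)\ge0$ for all tiles $I$ of~$H^*$.

Suppose that the unused capacity is positive. Then $c(V^*)\le|Z|\le r\rho k$.
If $\rho$ is small, Lemma~\ref{lem:dual} and compactness give a function
$g=\sum\alpha_i(1/r-1_{Q_i})$ with $\alpha_i\in[0,r^2]$ and
$\sum_v|c(v)-g(v)|\le\beta k/2r$. Now $g(Z)\le o(k)$, and $c-g$ is constant on
clusters. So $c(Z)\le\beta\rho k/2r+o(k)$. The tiling $\T^*$ shows that
$c(V^*)\ge-o(k)$. Hence the unused capacity is at most $\beta\rho k/2+o(k)$.
Choosing tiles greedily in the regular tuples turns the fractional packing into
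a tiling, with a further loss of $o(k)$ vertices.
\end{proof}

\section{Covering and absorbing}\label{sec:absorb}

Let $R:=V\setminus\bigcup_iQ_i$ and $s:=r-q$. Let $p$ be the measure of the
intersection of the intersecting blocks, or $0$ if there are none. Then
$\mu(R)=s+p$, and $p>0$ if $s=1$. Since $R$ contains no block,
Proposition~\ref{prop:blocks}(ii) and compactness give a constant $\eps_0$ such
that, for $1\le j\le r$,
\begin{equation}\label{eq:R}
\text{every $X\subseteq R$ with $\mu(X)\ge j-\eps_0$ contains
$\Omega(k^{j+1})$ independent $(j+1)$-sets.}
\end{equation}
In each loose block fix a matching of $\Omega(k)$ non-edges, called
\emph{loose pairs}. The \emph{critical case} is that $s=2$ and $p=0$, i.e.\
$r=4$ and there are exactly two blocks, which are disjoint. In this case let
$\kappa$ be the standard part of the number of edges between the low vertices
of $R$ and the blocks, divided by~$k^2$. Lemma~\ref{lem:merge} implies that
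\begin{equation}\label{eq:loose}
\text{in the critical case there is a loose block, unless $Q_1=S$ and
$\kappa>0$.}
\end{equation}
Indeed, if $Q_1=S$ and $\kappa=0$, then $Q_1$ is isolated.

Choose constants $\eps\ll\gamma\ll\eta\ll\xi$, where $\xi$ is small compared
with all positive constants determined so far. These include $\eps_0$ and
$1-p$, the measures of the matchings and of the low parts of the blocks other
than $S$, and $p$ and $\kappa$ if they are positive.

Let $C_1$ be the set of the last $\eps k$ vertices of $Q_1$, and for $i\ge2$
let $C_i$ be the set of low vertices of~$Q_i$. Let $Q_1^+$ be the set of
vertices with at most $\gamma k$ non-neighbours in~$Q_1$. For $i\ge2$ let
$Q_i^+$ be the set of vertices with at most $4\gamma k$ non-neighbours
in~$C_i$. (This replaces the notation of Section~\ref{sec:tidy}.) A vertex $v$
is \emph{typical} if the following hold.
\begin{itemize}
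\item Whenever $v\notin Q_i$, we have $v\notin Q_i^+$ and
$d(v,C_i)\le\gamma|C_i|/2$.
\item If $Q_1=S$, then $v\in Q_1$ or $v$ is low.
\item In the critical case with $\kappa=0$, if $v\in R$ is low, then
$d(v,V\setminus R)\le\gamma k$.
\end{itemize}
By~\eqref{eq:outer}, the atypical vertices form a null set unless $Q_1=S$. If
$Q_1=S$, counting the edges which leave $Q_1$ from its last $2\gamma k$
vertices shows that $\mu(Q_1^+\setminus Q_1)\le4\gamma$. A similar count for
$C_1$ then shows that the atypical vertices have measure at most $5\gamma$, and
almost all of them are low vertices of~$R$.

An atypical vertex of index at most $\xi k$ is \emph{special}. The special
vertices form a null set, and from now on we exclude them from the
sets~$Q_i^+$. We discard all loose pairs which contain an atypical vertex or a
vertex of index at most~$\xi k$. Let $R'$ be the set of typical vertices of $R$
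with index greater than~$\eta k$. Let $V_1$ consist of $R'$ and the typical
vertices of the blocks, and let $V_2$ consist of $R'$ and the typical vertices
of the~$C_i$. We will often use that $r+1$ or fewer typical vertices outside
$Q_i$ have $\Omega(k)$ common non-neighbours in $C_i\cap V_2$.

A tile is \emph{full} if it meets every $Q_i^+$. A vertex of $Q_1^+$ is
\emph{light} if its index is at least $(1-\gamma/2)k$. A light vertex has at
most $2\gamma k$ neighbours outside $Q_1$, so it lies in no $Q_i^+$ with
$i\ge2$. We say that there are \emph{many} sets with a given property if, for
some standard $a$ and $b$, there are $\Omega(k^{a+b})$ such sets consisting of
$a$ vertices and $b$ loose pairs.

\begin{lemma}\label{lem:cover}\leavevmode
\begin{itemize}
\item[(i)] Each typical vertex of a block is completed to a full tile by
$\Omega(k^{r-1})$ subsets of~$V_2$. For each $i$ there are $\Omega(k^r)$ tiles
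in $V_2$ which miss $Q_i$ and meet every other block exactly once.
\item[(ii)] Each non-special vertex and each loose pair is completed to a full
tile by many subsets of~$V_1$.
\item[(iii)] If $x$ is light and $w\in Q_1^+$ is a non-neighbour of $x$, then
$\{x,w\}$ is completed to a full tile by many subsets of $V_1\setminus Q_1$.
\item[(iv)] If $x\in C_2$ and $w\in Q_2^+$ is a non-neighbour of $x$, then one
of $\{x,w\}$ and $\{w\}$ is completed by many subsets of $V_1$ to a full tile
which has a vertex other than $w$ in~$Q_2$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We choose an independent set in $R'$ and add a vertex from each $C_j$ that
is needed. A vertex in exactly one block needs $s$ vertices of $R'$, and its
non-neighbours in $R$ have measure at least $s-1+p$. A vertex in two blocks
needs $s+1$ vertices, and this measure is at least~$s$. The tiles missing $Q_i$
need $s+1$ vertices. In each case we apply~\eqref{eq:R}, or use that $p>0$ if
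only one vertex is needed.

(ii)--(iv) First let $v\in R$ be typical and of index at most $\xi k$. It needs
$s-1$ vertices of $R'$, and its non-neighbours in $R$ have measure at least
$s-2+p$. So we can argue as in (i), unless we are in the critical case and $v$
has fewer than $\xi k$ non-neighbours in~$R$. Then $v$ has at most $2\xi k$
neighbours in the blocks. Moreover $Q_1\ne S$, as $v$ is typical.
By~\eqref{eq:loose}, we can complete $v$ with a loose pair from one block and a
vertex from the set $C_j$ of the other.

Together with (i), this deals with all non-special vertices of index at
most~$\xi k$. For every other vertex or pair $I$ in (ii)--(iv) we have
\begin{equation}\label{eq:room}
\mu(N[I])\le|I|+1-\xi .
\end{equation}
For vertices and loose pairs this follows from~\eqref{eq:deg}
and~\eqref{eq:outer}. In (iii) and (iv) it holds because $N(x)$ and $N(w)$
share most of $Q_1$ or of~$C_2$.

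Suppose that $I$ misses $Q_1^+$. In (iv), if $w$ has fewer than $\gamma k/2$
non-neighbours in $Q_1\setminus Q_2$, then it has more than $\gamma k/2$ in
$Q_1\cap Q_2$. So $w$ is atypical, and we use $I:=\{w\}$, which also
satisfies~\eqref{eq:room}. In all cases $\nu:=\mu(Q_1\setminus N[I])$ is now
positive. Add to $I$ a typical vertex $u$ which is among the last $\gamma k$
vertices of $Q_1\setminus N[I]$. In the exceptional case of (iv) we can take
$u\in Q_2$. Since $\pos(u)\ge\nu-\gamma$, the measure of $N[I]$ grows by at
most $1+\gamma$.

Next, for each $j\ge2$ such that $I$ misses $Q_j^+$, add a typical vertex
of~$C_j$. This is possible by the definition of $Q_j^+$, as all but one vertex
of $I$ together have at most $3\gamma k$ neighbours in~$C_j$. Now
$|I|\le4\le r$ and $\mu(N[I])\le|I|+1-\xi+\gamma$. We finish greedily in
$V_1$, using low vertices at all steps but the last. In (iii) we can avoid
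$Q_1$, since $\mu(Q_1\setminus N[x])\le\gamma$. There are $\Omega(k)$ choices
at every step.
\end{proof}

We now use the absorbing method of R\"odl, Ruci\'nski and
Szemer\'edi~\cite{RRS}, in the form due to Lo and Markstr\"om~\cite{LM}. A
subset of $V_2$ is \emph{balanced} if it consists of $s$ vertices of $R'$ and
one vertex of each~$C_i$. An \emph{absorber} for a balanced set $X$ is a set
$A\subseteq V_1\setminus X$ such that $A$ and $A\cup X$ can both be partitioned
into full tiles. If $Q_2$ is firm, we also require these tiles to meet $Q_2$
exactly once.

\begin{lemma}\label{lem:absorbers}
Every balanced set has many absorbers.
\end{lemma}
\begin{proof}
Say that $y$ and $z$ are \emph{linked} if there are many sets $L\subseteq V_1$
such that $L\cup\{y\}$ and $L\cup\{z\}$ can both be partitioned into tiles as
above. It suffices to link any two vertices of $R'$, and any two vertices of
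$C_i\cap V_2$. For then an absorber for $X$ is formed by a balanced tile $Y$,
of which there are $\Omega(k^r)$, together with disjoint sets linking the
vertices of $X$ to the corresponding vertices of~$Y$.

Two vertices of $C_i\cap V_2$ have at most $3\eps k$ neighbours in $R$ between
them. So they are linked by $s$ independent vertices of $R'$ and a vertex from
each other~$C_j$.

Consider~$R'$. If $s=1$, we just take a vertex from each $C_i$. So let $s\ge2$,
and consider first two low vertices. Their common non-neighbours in $R'$ have
measure at least $s-2+p-2\eta$. Outside the critical case, this set contains
$\Omega(k^{s-1})$ independent $(s-1)$-sets, and we add a vertex from each
$C_i$. In the critical case with $\kappa>0$, there are $\Omega(k)$ low vertices
in $R'$ with at least $\kappa k/4$ neighbours outside~$R$. The same argument
links each of them to every low vertex of $R'$, and we concatenate two links.
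In the critical case with $\kappa=0$ we use~\eqref{eq:loose}, and take a loose
pair from one block and a vertex from the set $C_j$ of the other.

Let $R_\ell$ be the set of vertices in $R'$ of index greater than $\ell$.
Suppose that $\eta k\le\ell\le k$ and that any two vertices of $R_\ell$ are
linked. By~\eqref{eq:deg}, each $y\in R_{\ell-\gamma k}$ satisfies
\[
\mu(R_\ell\setminus N[y])\ge
s-2+p+\mu(\{v_1,\dots,v_\ell\}\setminus R)-6\gamma .
\]
In the critical case one of the blocks is not remote, so the right-hand side is
positive, as $\gamma\ll\eta$. Hence in all cases $R_\ell\setminus N[y]$
contains $\Omega(k^{s-1})$ independent $(s-1)$-sets $I_y$. Two vertices
$y,z\in R_{\ell-\gamma k}$ are now linked by the union of $I_y$, $I_z$, one
vertex from each $C_i$, and sets linking the vertices of $I_y$ to those
of~$I_z$. Starting from $\ell=k$, we reach all of $R'$ in at most $1/\gamma$
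steps.
\end{proof}

Fix a constant $\lambda<\gamma/2$ so small that every balanced set has many
absorbers which contain no vertex with index in $[(1-\lambda)k,k)$. We use only
such absorbers.

\begin{lemma}\label{lem:stock}
There is a constant $\theta$ such that for every sufficiently small constant
$\rho$ there are a family $\mathcal A$ of absorbers and sets
$Z_1\subseteq V_1$, $Z_2\subseteq V_2$, all pairwise disjoint, with the
following properties. Write $Z:=Z_1\cup Z_2$.
\begin{itemize}
\item[(i)] $Z\cup\bigcup\mathcal A$ contains at most a $\rho$-fraction of each
cluster, and $\mu(Z\cap Q_i)=\mu(Z)/r$ for all~$i$.
\item[(ii)] Every balanced set has at least $2|Z|$ absorbers in~$\mathcal A$.
\item[(iii)] After any $30r^2|Z_1|$ vertices are deleted from $Z_2$, it still
contains a set of each kind described in Lemma~\ref{lem:cover}(i).
\item[(iv)] After any $\theta\rho k$ vertices are deleted from $Z_1$, it still
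contains a set of each kind described in Lemma~\ref{lem:cover}(ii)--(iv). It
also contains a loose pair of each loose block and, where these blocks exist,
two vertices of $Q_1$ of index at least $(1-\lambda)k$ and two vertices
of~$C_2$.
\end{itemize}
\end{lemma}
\begin{proof}
By compactness, the constants and the finitely many types $(a,b)$ in
Lemmas~\ref{lem:cover} and~\ref{lem:absorbers} can be chosen uniformly. Fix
$\theta\ll\theta_1\ll\theta_2\ll\theta_3$, where $\theta_3$ is small in terms
of these. Select each set of each relevant type $(a,b)$ independently with
probability $\theta_3\rho k^{1-a-b}$. We expect $O(\theta_3\rho k)$ sets and
$O(\theta_3^2\rho^2k)$ intersecting pairs of sets. Each balanced set is
expected to get $\Omega(\theta_3\rho k)$ absorbers. Obtain $\mathcal A$ by
discarding the sets which meet another one or are not absorbers.

From the remaining vertices, put each vertex of $V_1$ and each loose pair into
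$Z_1$ with probability $\theta_1\rho$. Then let $Z_2$ consist of random subsets
of what remains of $R'$ and of the sets $C_i\cap V_2$. Choose their sizes so
that $\mu(Z)=\theta_2\rho$ and $\mu(Z\cap Q_i)=\theta_2\rho/r$.

As $\rho$ is small, most members of each family in Lemma~\ref{lem:cover} avoid
the vertices chosen earlier. So by standard concentration inequalities the
relevant families have density $\Omega(1)$ within $Z_1$ and $Z_2$ respectively,
with constants which depend neither on $\rho$ nor on the~$\theta_i$. This gives
(iii) and~(iv). The inequalities of Chernoff and Markov give (i) and~(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Fix $\beta\ll\theta$ and then a sufficiently small $\rho$, and apply
Lemma~\ref{lem:stock}. Since absorbers consist of full tiles of typical
vertices, we can apply Lemma~\ref{lem:almost} to $Z\cup\bigcup\mathcal A$.
Discard the resulting tiles which contain a special vertex, add the tiles of
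the absorbers, and call this tiling~$\T$. We will modify $\T$ until it is
perfect. At any time, $U$ is the set of uncovered vertices, $t:=|U|/r$, and
\[
o_i:=|U\cap Q_i^+|-t
\]
is the \emph{overload} of $Q_i$. Adding a full tile from $U$ to $\T$ does not
increase any overload. Initially $|U\setminus Z|$ and all $|o_i|$ are
$O(\beta\rho k)$. In this section the implicit constants depend only on~$r$.

An absorber is \emph{intact} as long as none of its tiles has been altered. An
operation is \emph{cheap} if it changes $U$ in $O(1)$ vertices, alters $O(1)$
intact absorbers and creates $O(1)$ tiles which meet $Q_2$ twice. We will
perform $O(\beta\rho k)$ cheap operations. So Lemma~\ref{lem:stock}(iv) applies
to $Z_1\cap U$ throughout. No tile will ever contain more than two special
vertices.

Call a vertex \emph{free} if it is neither special nor in~$Q_1^+$. Suppose that
$Q_2$ exists and is firm. Then a tile which misses $Q_2$ has \emph{weight} $2$
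if it has no free vertex, and weight $1$ if it has exactly one. All other tiles
have weight~$0$. Let $w(\T)$ be the total weight and put
\[
\Phi:=6\max\{o_1,0\}+4w(\T)+\max\{o_2,0\}.
\]
If there is no firm $Q_2$, we keep only the first term, and if $q=0$ we put
$\Phi:=0$. A tile of $H^+$ meets $Q_2$ at most once. So if $Q_2$ is firm,
Lemma~\ref{lem:stock}(i) shows that initially only $O(\beta\rho k)$ tiles
miss~$Q_2$. Thus initially $\Phi=O(\beta\rho k)$.

\begin{claim}\label{claim}
If $o_1>0$, or if $Q_2$ is firm and $o_2>0$, then there is a cheap operation
which decreases $\Phi$ and moves no special vertex.
\end{claim}
\begin{proof}
Suppose first that $o_1>0$. We will decrease $o_1$ while increasing each of
$w(\T)$ and $o_2$ by at most one. Let $x,x'$ be the last two vertices of
$U\cap Q_1^+$. They have index at least $(1-\lambda)k$, so they are light.

\step{Case 1.} \emph{One of $x,x'$ has a non-neighbour in $U\cap Q_1^+$.}

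Add the tile given by Lemma~\ref{lem:cover}(iii). It has weight $0$, and $o_1$
decreases.

\step{Case 2.} \emph{Case 1 does not apply, and $x,x'$ both have index at
least $k$.}

Take $Y$ as in Proposition~\ref{prop:exchange}(ii). It has at least two
non-special vertices. If $Y$ misses $Q_1^+$, replace a free vertex of $Y$ by
$x$ or $x'$. This decreases $o_1$ and leaves a free vertex in the tile.
Otherwise replace some $w\in Y\cap Q_1^+$, chosen outside $Q_2$ if possible,
and apply Lemma~\ref{lem:cover}(iii) to $w$ and the other one of $x,x'$. If the
tile loses its only vertex of $Q_2$ in this way, then it has a free vertex. So
its weight grows by at most one.

\step{Case 3.} \emph{Case 1 does not apply, and $x$, say, has index less
than $k$.}

Then $\omega(x,U)\ge t+(t-1)$, so there is a $Y\in\T$ with $\omega(x,Y)\le1$.
Every vertex later than $x$ is either light or free. If $x$ has a neighbour $w$
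in $Y$, then all vertices of $Y$ are later than $x$, and we replace $w$ by~$x$.
If not, then at least three vertices of $Y$ are later than~$x$. We replace one
of them, $w$, choosing it light if possible.

If $w$ is light, then $w(\T)$ and the overloads are unchanged, and we start
again. This process terminates, since the indices increase. Intact absorbers
have no vertex with index in $[(1-\lambda)k,k)$, and at most two of these
exchanges release a vertex of index at least~$k$. So the whole sequence is
cheap.

If $w$ is free, then $o_1$ decreases. The weight of $Y$ grows by at most one,
unless $Q_2$ is firm, $w\in Q_2$ is the neighbour of $x$, and all other
vertices of $Y$ are light. In that event we first make a preparatory swap.
By~\eqref{eq:outer}, $w$ has at most $2\lambda k$ neighbours outside~$Q_2$. So
most vertices $z\in C_2$ lie in a tile which belongs to no intact absorber and
contains no neighbour of $w$ other than~$z$. Moreover, most of them have no
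neighbour among the $r$ light vertices of $Y\cup\{x\}$. Interchange $w$ with
such a~$z$. This does not affect $U$ or $\Phi$. Now $x$ has no neighbour in
$Y$, and we replace a light vertex as above.

\medskip
Finally suppose that $Q_2$ is firm and $o_2>0$. Take $x,x'\in C_2\cap U$. If
one of them has a non-neighbour in $U\cap Q_2^+$, add the tile given by
Lemma~\ref{lem:cover}(iv). It has weight $0$, and $o_2$ decreases. Otherwise
take $Y$ as in Proposition~\ref{prop:exchange}(ii). Then $Y$ misses $Q_2$,
since each of $x,x'$ is adjacent to the rest of~$Q_2$. Replace a non-special
$w\in Y$, chosen free if possible, by $x$ or~$x'$. If $w\in Q_2^+$, then apply
Lemma~\ref{lem:cover}(iv) to $w$ and the other one of $x,x'$. Either way $o_2$
decreases, and the modified tile has weight~$0$. The overload $o_1$ increases
by at most one, and only if $Y$ had weight~$2$. So $\Phi$ decreases.
\end{proof}

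Next we cover the special vertices. Suppose that $I$ is a tile in which some
vertices are uncovered and the others lie in tiles without special vertices. We
can \emph{insert} $I$ by discarding the tiles which meet it and adding $I$
to~$\T$. This is cheap, and it increases $\Phi$ by $O(1)$.

Call a special vertex \emph{awkward} if $r=4$, $Q_1=S$, $Q_2$ is firm and
disjoint from $Q_1$, and the vertex has at most $\gamma k/2$ neighbours in
$Q_1\cup Q_2$. Any other special vertex $v$ lies in a tile whose remaining
vertices avoid any given null set. Indeed, by
Proposition~\ref{prop:blocks}(ii) this is clear unless $V\setminus N[v]$ is, up
to a null set, a union of $r-2$ disjoint blocks. In that case $r=4$ by
Corollary~\ref{cor:blocks}. If one of the two blocks is loose, we use a loose
pair and a vertex of the other block. If neither is loose, then $v$ is awkward
by Lemma~\ref{lem:merge}(b). So we can insert a tile for each special vertex
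which is not awkward, using no other special vertex.

Split the awkward vertices into pairs and singles by
Proposition~\ref{prop:exchange}(iii). For each pair insert a tile consisting of
the pair, a vertex of $Q_1$ and a vertex of~$C_2$. Now let $v$ be an uncovered
single. By Claim~\ref{claim} we can make $o_1,o_2\le0$.

Suppose that $v$ has a non-neighbour $y\in U\setminus(Q_1^+\cup Q_2^+)$. Then
$y$ is not special, as the singles form a clique. So $y$ has more than
$\gamma k$ non-neighbours in each of $Q_1$ and~$C_2$. Thus we can insert a tile
consisting of $v$, $y$ and one vertex from each of these sets.

Otherwise $d(v,U)\ge 4t-2t-1=2t-1$, and Proposition~\ref{prop:exchange}(i)
gives a tile $Y\in\T$ with $\omega(v,Y)\le1$. It contains none of the pairs. If
$v$ has no neighbour in $Y$, replace a non-special vertex of $Y$ by~$v$. If $v$
has a neighbour $w$ in $Y$, replace~$w$. If $w$ is a single, it is later than
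$v$, and we repeat the argument with $w$; the overloads and $\Phi$ have not
changed, and $Y$ was not part of an intact absorber. If $w$ is some other
special vertex, we insert a new tile for it.

So a cheap operation covers one more single and increases $\Phi$ by $O(1)$.
Each tile contains either one pair and no other special vertex, or at most one
single and at most one other special vertex.

When all special vertices are covered, we apply Claim~\ref{claim} for as long
as possible. There are $o(k)$ special vertices, so we have used
$O(\beta\rho k)$ cheap operations in all. Now $o_i\le0$, except possibly for
loose blocks, where $o_i=O(\beta\rho k)$. We remove these overloads by
extending loose pairs from $Z_1$ to full tiles within $Z_1$, using
Lemma~\ref{lem:cover}(ii).

By Lemma~\ref{lem:stock}(iv) we can now cover the $O(\beta\rho k)$ vertices of
$U\setminus V_1$ by full tiles, taking the other vertices from~$Z_1$. By
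Lemma~\ref{lem:stock}(iii) we can then cover the at most $2|Z_1|$ vertices of
$U\setminus V_2$ by full tiles, taking the other vertices from~$Z_2$. At this
point $U\subseteq V_2$ and $-3r|Z_1|\le o_i\le0$ for all~$i$. For each $i$ we
add $|o_i|$ tiles from $Z_2$ which miss $Q_i$ and meet every other block once.
Now all overloads are zero, so $U$ is a union of at most $|Z|$ disjoint
balanced sets. By Lemma~\ref{lem:stock}(ii), each of them can be given its own
intact absorber. This yields a perfect tiling of $H$, a contradiction.
Theorem~\ref{thm:main} follows. \qed

\end{document}
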